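# Single-use automata and orbit-finite monoids through a window of two letters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk and Stefański proved that five models define the same languages over infinite alphabets: one-way and two-way single-use register automata, orbit-finite monoids, rigidly guarded MSO, and regular list functions with atoms. We give a short proof of the whole theorem. The main observation is that products in an orbit-finite monoid can be evaluated by a fixed number of passes of a finite-state transducer that sees two adjacent letters at a time. The proof needs neither factorisation forests nor two-way transducers.

## 1 Introduction

A register automaton [9] reads words over an infinite set of atoms, stores some of these atoms, and tests them for equality. It is *single-use* if every test empties the registers involved. Bojańczyk and Stefański [5] showed that this restriction gives a robust class of languages, described by each of the following models:

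1. deterministic one-way single-use automata;
2. deterministic two-way single-use automata;
3. orbit-finite monoids [1];
4. rigidly guarded MSO [7];
5. regular list functions with atoms.

The hard step goes from monoids to automata. An automaton would like to maintain the product of the letters read so far. This product may contain atoms read long ago, and each update threatens to use them up.

In [5], the difficulty is overcome by an orbit-finite version of Simon's Factorisation Forest Theorem [13]. Its proof chooses idempotents uniformly, spreads them along the input, and computes in the associated groups. Item 5 is then derived from a decomposition theorem for two-way transducers, and item 4 is imported from Colcombet, Ley and Puppis [7]. Stefański's thesis [14] contains a revised account, which also relies on a Krohn–Rhodes construction with atoms; see the discussion in [4, Section 3].

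Our approach is to write the old atoms to the output straight away, and leave them for a later pass.

**Example 1.** Consider the words whose first and last atoms are equal and whose adjacent atoms are different. This language is recognised by a monoid that consists of $1$, $0$ and pairs of atoms. The letter $a$ is mapped to $(a,a)$, and $(a,b)(c,d)$ is $(a,d)$ if $b\neq c$, and $0$ otherwise.

On input $a_1\cdots a_n$, the running product $(a_1,a_i)$ contains the old atom $a_1$. Take two distinct constants $\bullet,\circ$ and split the first letter as
$$(a_1,a_1)=(a_1,\bullet)(\circ,a_1).$$
Output the first factor at once. The remaining product is always $(\circ,a_i)$ or $0$, so it is described by the current letter and a finite state. Output it when the input ends. The two outputs are adjacent, and a second pass can multiply them. ∎

In Section 4 we show that this works for every orbit-finite monoid. The passes are so simple that models 1, 4 and 5 can each simulate them directly. The converse translations are direct constructions of monoids.

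The equivalence of items 1–3 is complete by the end of Section 4, and uses only basic facts about supports. Sections 5 and 6 add the other two items, using the Krohn–Rhodes Theorem and Büchi's Theorem, both for finite alphabets. No result of [5] or [7] is assumed. We do not treat the results of [5] about transducers.

Several ideas are borrowed from [5]: descending through the $\mathcal J$-classes by cutting the input into blocks, turning atoms into constants, and keeping several copies of a register. Other sources are named where they are used. The new ingredient is the early output from Example 1, together with the resulting decomposition (Theorem 4).

## 2 Automata and monoids with atoms

Fix an infinite set $\mathbb A$ of *atoms*. Its permutations are called *automorphisms*. A *polynomial orbit-finite set* is built from $\mathbb A$ and singletons using finite products and disjoint unions. All alphabets in this paper are of this kind. By distributivity, an alphabet has the form $\mathbb A^{k_1}+\dots+\mathbb A^{k_n}$. Thus a letter has a *tag*, which indicates the summand, and several *slots*, which hold atoms.

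**Supports.** Suppose that automorphisms act on a set $X$. A set of atoms *supports* $x\in X$ if every automorphism that fixes these atoms also fixes $x$. We call $X$ *orbit-finite* if it has finitely many orbits and each element has a finite support. Subsets and functions are *equivariant* if they are invariant under automorphisms. We use the following standard facts [2, 11].

- A finitely supported $x$ has a least finite support $\operatorname{supp}(x)$, and $\pi x$ depends only on the restriction of $\pi$ to $\operatorname{supp}(x)$. Equivariant functions do not enlarge least supports.
- In an orbit-finite set, least supports have bounded size, and a finite set of atoms supports only finitely many elements. There are finitely many orbits even under the automorphisms that fix a given finite tuple of atoms.
- Orbit-finite sets are closed under finite products, finite disjoint unions, equivariant subsets and equivariant images.

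**Definition 1.** A *two-way single-use automaton* has finitely many states and finitely many registers. Each register is empty or holds an atom. On input $w$, the automaton starts at the left end of ${\vdash}w{\dashv}$, in its initial state and with empty registers. The state determines a question, and the answer determines an action and a new state.

- A *question* tests an equivariant property of the current letter, or compares two registers for equality. A comparison empties both registers, and rejects the input if either was already empty.
- An *action* moves the head by one position, accepts, rejects, or sets a register to an equivariant function of the current letter, with values in $\mathbb A+\{\text{empty}\}$.

The automaton is *one-way* if it never moves left.

**Orbit-finite monoids.** An *orbit-finite monoid* is an orbit-finite set $M$ with an equivariant monoid operation. It *recognises* $L\subseteq\Sigma^*$ if $L=h^{-1}(F)$ for an equivariant morphism $h:\Sigma^*\to M$ and an equivariant $F\subseteq M$. (In [5] the monoid itself need only be finitely supported. This makes no difference, since one can pass to the image of $h$.)

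An equivariant function $f$ from words to an orbit-finite set is *compositional* if $f(u)$ and $f(v)$ determine $f(uv)$. Its image is then an orbit-finite monoid, and $f$ is a morphism. This monoid recognises every equivariant language whose membership is determined by $f$.

## 3 Languages recognised by single-use automata

Here is the theorem of Bojańczyk and Stefański. The last two models are defined in Sections 6 and 5, respectively.

**Theorem 2.** *For a polynomial orbit-finite set $\Sigma$ and a language $L\subseteq\Sigma^*$, the following are equivalent:*

1. *a one-way single-use automaton recognises $L$;*
2. *a two-way single-use automaton recognises $L$;*
3. *an orbit-finite monoid recognises $L$;*
4. *a sentence of rigidly guarded MSO defines $L$;*
5. *the characteristic function of $L$ is a regular list function with atoms.*

The proof goes through a sixth condition, (W), which says that $L$ is decided by a composition of window transducers. The plan is
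$$
\underbrace{1\Rightarrow2\Rightarrow3}_{\text{Section 3.1}}\qquad
\underbrace{3\Rightarrow \mathrm W\Rightarrow1}_{\text{Section 4}}\qquad
\underbrace{\mathrm W\Rightarrow5\Rightarrow3}_{\text{Section 5}}\qquad
\underbrace{\mathrm W\Rightarrow4\Rightarrow3}_{\text{Section 6}}.
$$

### 3.1 From automata to monoids

The implication $1\Rightarrow2$ is trivial. For $2\Rightarrow3$ we use Shepherdson's construction [12], as does [5], and we count orbits with the decision trees of [14].

Fix a two-way automaton with $k$ registers. The *behaviour* of a word is the function that takes the state, register valuation and direction with which the automaton enters the word, and returns the outcome. The outcome is acceptance, failure (rejection or looping), or the state, valuation and direction with which the automaton leaves. The behaviour depends equivariantly on the word and determines whether it is accepted. The behaviours of $u$ and $v$ determine that of $uv$. It remains to show that behaviours form an orbit-finite set.

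Fix the word, the entry state and direction, and the set of nonempty registers. Run the automaton with the initial register contents treated as unknowns. The run branches only when an unknown is compared with an atom or with an unknown. Unknowns cannot be duplicated, and such a comparison destroys at least one of them. The run is therefore described by a binary tree of depth at most $k$. Its inner nodes are comparisons, and its leaves are outcomes in which registers may hold unknowns.

These trees form an orbit-finite set. A behaviour is obtained equivariantly from a tuple of trees, with one tree for each state, direction and set of nonempty registers. Hence the behaviours form an orbit-finite set too.

## 4 A decomposition into window transducers

**Definition 3.** A *window transducer* has alphabets $\Sigma$ and $\Gamma$, a finite set of states $Q$ on which automorphisms act trivially, an initial state $q_0$, and an equivariant function
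$$\delta:Q\times(\Sigma+\{\vdash,\dashv\})^2\to Q\times\Gamma^*.$$
On input $a_1\cdots a_n$, put $a_0={\vdash}$ and $a_{n+1}={\dashv}$, and let $(q_{i+1},u_i)=\delta(q_i,a_i,a_{i+1})$. The output is $u_0\cdots u_n$. The pairs $(a_i,a_{i+1})$ are called *windows*.

The orbit of a window is given by its two tags and the equalities between its slots. By equivariance:

> (∗) The state and the orbit of the window determine the next state, the number and tags of the output letters, and, for each output slot, a slot of the window from which it is filled.

A function *decides* $L$ if it outputs the one-letter word "yes" on $L$ and the one-letter word "no" elsewhere.

**Theorem 4.** *Every language recognised by an orbit-finite monoid is decided by a composition of window transducers.*

We first explain why this yields an automaton.

### 4.1 From window transducers to one-way automata

Suppose that $L$ is decided by applying $T_1,\dots,T_\ell$ in this order. A *copy* of a letter is a group of registers that hold its atoms. The tag and the location of the group are remembered in the state, and different copies use different registers.

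There is a constant $c\ge1$ such that $c$ copies of each letter in a window suffice to execute one transition of any $T_j$ and obtain one copy of each output letter. Indeed, boundedly many comparisons reveal the orbit of the window. By (∗), the output is then obtained by regrouping boundedly many unused registers.

Put $k_{\ell+1}=1$ and $k_j=2ck_{j+1}$. The automaton runs all the transducers together, and delivers each input letter of $T_j$ in $k_j$ copies. For $T_1$, the copies are loaded from the letter under the head. When a letter is delivered to $T_j$, half of its copies are spent on the window that it ends, and half are saved for the window that it begins. Each half suffices to execute the same transition $k_{j+1}$ times, which gives $k_{j+1}$ copies of every output letter. These letters are delivered to $T_{j+1}$ one at a time, and each is fully processed by $T_{j+1},\dots,T_\ell$ before anything else happens.

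At the end of the input, the automaton delivers $\dashv$ to $T_1,\dots,T_\ell$ in turn, and accepts if $T_\ell$ has output "yes". For each $j$, it only ever holds boundedly many copies of one window and of the output of one transition. Finitely many states and registers are therefore enough. This proves $\mathrm W\Rightarrow1$.

### 4.2 Green's relations and supports

Let $M$ be an orbit-finite monoid. Write $x\sim y$ if $MxM=MyM$; this is Green's relation $\mathcal J$. Define the *rank* of $x$ to be the number of orbits that meet $MxM$. The following observation goes back to [1].

**Lemma 5.** *If $y\in MxM$, then $y\sim x$ or $y$ has smaller rank than $x$.*

*Proof.* Let $I=MxM$, so that $MyM\subseteq I$. If the ranks are equal, then $\pi x\in MyM$ for some automorphism $\pi$, and hence $\pi I\subseteq MyM\subseteq I$. Since $x$ has finite support, we can take $\pi$ of finite order $n$. Then $I=\pi^nI\subseteq\dots\subseteq\pi I$, and so $MyM=I$. ∎

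The next lemma says that a product which stays in one $\mathcal J$-class forgets the atoms in its middle. It is a form of the result of [7] that $\mathcal H$-classes are finite. We give a direct proof, based on the classical ternary operation "$pq^{-1}r$".

**Lemma 6.** *If $x\sim xyz\sim z$, then $\operatorname{supp}(xyz)\subseteq\operatorname{supp}(x)\cup\operatorname{supp}(z)$.*

*Proof.* Let $H=\{p\in M: pM=xM\text{ and }Mp=Mz\}$.

We first check that $xyz\in H$. Write $x=\alpha xyz\beta$ and put $e=yz\beta$, so that $x=\alpha^nxe^n$ for all $n$. The powers of $e$ have a common finite support. There are thus finitely many of them, and $e^{2n}=e^n$ for some $n\geq1$. Then $x=xe^n\in xyzM$. Symmetrically, $z\in Mxyz$.

For $p,q,r\in H$, write $p=uq$ and $r=qv$, and define
$$[p,q,r]=uqv=ur=pv.$$
The last two expressions show that the result depends on neither $v$ nor $u$. It is therefore fixed by every automorphism that fixes $p,q,r$. The result $w=[p,q,r]$ lies in $H$, because $wM=urM=uqM=pM$ and $Mw=Mpv=Mqv=Mr$. From $w=ur$ and $w=pv$ we also get
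$$p=[w,r,q],\qquad r=[q,p,w].\tag{1}$$

Call an atom in the least support of an element *extra* if it lies outside $S=\operatorname{supp}(x)\cup\operatorname{supp}(z)$. Choose $p\in H$ with the largest possible number $k$ of extra atoms. The automorphisms that fix $S$ pointwise preserve $H$. By renaming $p$, we can thus find $q,r\in H$ with $k$ extra atoms each, such that no two of $p,q,r$ share an extra atom. By (1), all extra atoms of $p$ and of $r$ belong to $\operatorname{supp}(w)$. Hence $2k\le k$, and $k=0$. ∎

We would like the contribution of $x$ in Lemma 6 to disappear as well. Call $x$ an *anchor* if $\operatorname{supp}(x)\subseteq\operatorname{supp}(z)$ for every $z\sim x$. An *anchored factorisation* of $m$ is a factorisation
$$m=sxv,\qquad\text{where $x\sim m$ is an anchor and }\operatorname{supp}(s),\operatorname{supp}(v)\subseteq\operatorname{supp}(m).$$
As in Example 1, such factorisations exist once a few atoms are turned into constants.

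**Lemma 7.** *If $L$ is recognised by an orbit-finite monoid, then it is recognised by one in which every element has an anchored factorisation.*

*Proof.* Let $L=h^{-1}(F)$ with $h:\Sigma^*\to M$. Let $d$ bound the size of least supports in $M$, and fix a set $C$ of $4d$ atoms.

Take $m\in M$ and let $I=MmM$. The map $z\mapsto MzM$ is equivariant, so $\operatorname{supp}(I)\subseteq\operatorname{supp}(z)$ for all $z\sim m$. Apply to $m$ an automorphism that fixes the atoms of $\operatorname{supp}(I)$ and sends the rest of $\operatorname{supp}(m)$ into $C$. The result $x$ satisfies $MxM=I$, and so $m=sxv$ for some $s,v$. Next, apply an automorphism that fixes the at most $2d$ atoms in the supports of $m,x$ and sends the at most $2d$ other atoms in the supports of $s,v$ into $C$. We now have an anchored factorisation, provided that atoms from $C$ are disregarded in all supports.

To disregard them, we change the action on $M$. Fix a bijection $\iota:\mathbb A\to\mathbb A\setminus C$. For an automorphism $\pi$, let $\hat\pi$ be $\iota\pi\iota^{-1}$ outside $C$ and the identity on $C$. Let $\pi$ now act on $M$ in the way that $\hat\pi$ did. The $\hat\pi$ are exactly the automorphisms that fix $C$ pointwise. Therefore $M$ remains an orbit-finite monoid, $F$ remains equivariant, and the new least support of $m$ is $\iota^{-1}(\operatorname{supp}(m)\setminus C)$. The factorisations above become anchored.

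Finally, the morphism $w\mapsto h(\iota w)$ is equivariant for the new action, because $\iota\pi=\hat\pi\iota$. It recognises $L$, because $L$ is equivariant and $\iota$ agrees with some automorphism on the finitely many atoms of any given word. ∎

### 4.3 Proof of Theorem 4

Let $L=h^{-1}(F)$, where $h:\Sigma^*\to M$ and $M$ is as in Lemma 7. Let $N$ be the number of orbits of $M$. We first describe two passes on sequences of monoid elements, and then check that they are window transducers.

**The two passes.** The pass *cut* is either idle, as it is initially, or holds an element $t\in M$. It processes the next input element $m$ as follows.

- **Open.** If idle, choose any anchored factorisation $m=sxv$, output $s$, and hold $xv$.
- **Extend.** If holding $t$ and $\operatorname{supp}(tm)\subseteq\operatorname{supp}(m)$, hold $tm$.
- **Close.** If holding $t$ and this inclusion fails, output $tm$ and become idle.

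An element that is still held at the end of the input is output.

The input is thus partitioned into *blocks*, each starting with an Open step. Every block, except possibly the last, ends with a Close step. Each block produces exactly two outputs, whose product is the product of the block.

The pass *merge* multiplies the first element of its input by the second, the third by the fourth, and so on. A *round* is cut followed by merge. It replaces each block by its product.

**Claim 8.** *After $j$ rounds, all elements of the sequence other than the last have rank at most $N-j$.*

*Proof.* This is clear for $j=0$. Suppose that all elements other than the last have rank at most $r$, and consider a block $m_1,\dots,m_k$ other than the last one. We must show that its product $p$ has rank less than $r$.

If it does not, then $m_1\sim p\sim m_k$ by Lemma 5. Let $m_1=sxv$ be the factorisation that opened the block. The element output in the Close step is
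$$p'=x\,(vm_2\cdots m_{k-1})\,m_k.$$
Since $p=sp'$ and $x\sim m_1$, we have $MpM\subseteq Mp'M\subseteq MxM=MpM$. So $x\sim p'\sim m_k$. By Lemma 6, and because $x$ is an anchor,
$$\operatorname{supp}(p')\subseteq\operatorname{supp}(x)\cup\operatorname{supp}(m_k)=\operatorname{supp}(m_k).$$
But then $m_k$ would have extended the block instead of closing it. ∎

Ranks are positive, so at most one element is left after $N$ rounds. Since rounds preserve the product, they have evaluated it.

**The passes as window transducers.** The set $M$ need not be polynomial, so we give names to its elements. For each orbit, pick an element $m$ and a tuple $\bar a\in\mathbb A^k$ that lists $\operatorname{supp}(m)$ without repetition. Add a summand $\mathbb A^k$ to an alphabet $\Gamma$, and let $\pi\bar a$ be a name for $\pi m$. Tuples with repetitions are names for $1$. This defines an equivariant map $\Gamma\to M$, under which every element has a name with the same least support. Both passes read names, and write names with this property.

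Whenever cut holds $t$, the rules guarantee that $t$ is supported by the atoms of the last letter $a\in\Gamma$ that was read. Hence $t=\varphi(a)$ for an equivariant function $\varphi:\Gamma\to M$: put $\varphi(\pi a)=\pi t$, and let $\varphi$ be $1$ on the other orbits. There are only finitely many equivariant functions $\Gamma\to M$. Indeed, each is determined by its values on orbit representatives, and the value on a letter is supported by the atoms of that letter. The states of cut are these functions and "idle". The states of merge count modulo two.

To define the transitions from a state, pick one window in each orbit, follow the rules on it, and extend by equivariance. (For combinations that cannot occur, output nothing and keep the state.) The extension is well defined: an automorphism that fixes a window fixes all of its atoms, and the output names use only these atoms. It still follows the rules, because they are invariant under automorphisms.

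In the same way we obtain a transducer that replaces each $a\in\Sigma$ by a name for $h(a)$. Follow it by $N$ rounds. A final transducer tests whether the remaining element, or $1$ if there is none, belongs to $F$. This composition decides $L$. ∎

Items 1, 2 and 3 of Theorem 2 are now known to be equivalent.

## 5 Regular list functions

This model was introduced in [3] and extended with atoms in [5]. *Datatypes* are built from $\mathbb A$ and singletons using $\times$, $+$ and the list constructor $*$. A *regular list function with atoms*, or *derivable* function for short, is obtained from the following primitives by composition, pairing, case distinction on a sum, and `map`:

- equivariant constants, the equality test on atoms, projections, coprojections, and distribution of $\times$ over $+$;
- `reverse` $:\sigma^*\to\sigma^*$ and `concat` $:(\sigma^*)^*\to\sigma^*$;
- `append` $:\sigma\times\sigma^*\to\sigma^*$, which adds a first item, and `coappend` $:\sigma^*\to\sigma\times\sigma^*+\bot$, which splits it off;
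- `block` $:(\sigma+\tau)^*\to(\sigma^*+\tau^*)^*$, which forms maximal blocks of items of the same kind;
- for each finite group $G$, `group` $:(G\times\sigma)^*\to(G\times\sigma)^*$, which replaces the $i$-th item $(g_i,a_i)$ by $(g_1\cdots g_{i-1},a_i)$.

### 5.1 From window transducers to list functions

For $\mathrm W\Rightarrow5$, it suffices to derive a single window transducer. The programming techniques are those of [3, 5].

With pairing, distribution and case distinction, we can branch on any derivable finite-valued property of an argument while keeping the argument. In particular, we can branch on the orbit of a window, so $\delta$ is derivable by (∗). We can also concatenate two lists, and extract the first or last item of a list.

**Windows.** For items of any datatype, we derive the function
$$\mathtt{win}:[a_1,\dots,a_n]\mapsto[(\vdash,a_1),(a_1,a_2),\dots,(a_n,\dashv)].$$
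Use `map` and `concat` to form $[\vdash,a_1,\#,a_1,\dots,a_n,\#,a_n,\dashv]$, and apply `block` to separate $\#$ from the other items. Then map each two-item block to a list containing one pair, map each $[\#]$ to the empty list, and apply `concat`.

**States.** It remains to label each window with the state in which it is read, since `map` and `concat` then produce the output. By (∗), these states form the run of a deterministic finite automaton whose letters are the orbits of windows.

The Krohn–Rhodes Theorem [10], in the form given in [8], says that the state of any such automaton is a function of the states of a cascade $B_1,\dots,B_k$ of finite automata. In the cascade, $B_j$ reads each input letter together with the states that $B_1,\dots,B_{j-1}$ have before that letter. Each $B_j$ is of one of the two kinds below. We label the list with the states of $B_1,\dots,B_k$ in turn.

- *Every letter permutes the states.* Label each item with its permutation, apply `group`, and evaluate the resulting permutations on the initial state.
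- *There are two states, and every letter acts as the identity or as a constant.* We first compute the state after each item. An item that acts as a constant determines this state itself. Use `block` to separate the two kinds of items, and apply `win` to the list of blocks. Throughout a block of identities, the state is the one set by the last item of the preceding block, or the initial state if there is no such block. Branch on its two possible values and label the block using `map`. After concatenating the labelled blocks, another use of `win` gives each item the state before it.

### 5.2 From list functions to monoids

For each datatype we define a family of equivariant functions into orbit-finite sets, called its *summaries*.

- For $\mathbb A$ and for singletons, the only summary is the identity.
- The summaries of $\sigma\times\tau$ and $\sigma+\tau$ are the functions $\alpha\times\beta$ and $\alpha+\beta$, where $\alpha$ and $\beta$ are summaries of $\sigma$ and $\tau$.
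- A summary of $\sigma^*$ is a compositional function whose value on $[a]$ is determined by the value on $a$ of some fixed summary of $\sigma$.

Every datatype has a summary. Any two summaries of a datatype are jointly determined by a third; this follows by induction on the datatype, pairing the two functions in the case of lists. The following lemma gives $5\Rightarrow3$, when applied to the characteristic function of $L$ and the identity on $\{\text{yes},\text{no}\}$.

**Lemma 9.** *If $f$ is derivable and $h$ is a summary of its output type, then $h\circ f$ is determined by a summary of its input type.*

*Proof.* We use induction on the derivation. Composition, pairing, case distinction, and the primitives in the first item of the definition are immediate from the remarks above. For `append`, note that $h([a]\cdot l)$ is determined by $h([a])$ and $h(l)$.

If $f$ is `reverse`, `concat` or `map` $g$, then $h\circ f$ is itself a summary. In the last case, the condition on one-item lists is the induction hypothesis for $g$.

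For each remaining primitive, we give a compositional function of the input list $l$ that determines $h(f(l))$.

- `coappend`. On nonempty lists, $h\circ f$ consists of a summary $\alpha$ of the head and a summary $\beta$ of the tail. Record whether $l$ is empty and, if it is not, these two values together with $\beta(l)$.
- `group`. Let $l^g$ be $\mathtt{group}(l)$ with all group labels multiplied on the left by $g$. Record the product $\gamma$ of the labels in $l$, and $h(l^g)$ for each $g\in G$. This is compositional because $(l\cdot l')^g=l^g\cdot(l')^{g\gamma}$.
- `block`. Let $\beta=\beta_1+\beta_2$ be a summary of $\sigma^*+\tau^*$ that determines $h$ on one-item lists. For $\mathtt{block}(l)=[b_1,\dots,b_n]$, record $\min(n,2)$ and, if $n>0$, the values $\beta(b_1)$, $h([b_2,\dots,b_{n-1}])$ and $\beta(b_n)$. When two lists are concatenated, only the two blocks at the boundary can fuse. Their $\beta$-values determine whether they do, and also the $\beta$-value of the fused block. So the record is compositional.

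In all three cases, the record of a one-item list is determined by finitely many summaries of that item, and hence by a single one. ∎

## 6 Rigidly guarded MSO

The equivalence $3\Leftrightarrow4$ is due to Colcombet, Ley and Puppis [7], and [5] quotes it. We include a proof, since Theorem 4 makes it short.

Formulas of MSO quantify over positions and sets of positions, and refer to the order and the tags. A *data test* $x.i=y.j$ says that slot $i$ of position $x$ and slot $j$ of position $y$ exist and hold the same atom. A formula $\varphi(x,y)$ with no other free variables is *rigid* if it defines a partial bijection on the positions of every word. In *rigidly guarded MSO*, data tests may occur only in the form
$$\varphi(x,y)\wedge x.i=y.j,$$
where $\varphi$ is a rigid formula of the same logic.

### 6.1 From window transducers to formulas

For $\mathrm W\Rightarrow4$, it suffices to translate a sentence about the output of a window transducer into a sentence about its input. The empty input is handled by a separate case.

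Attach to input position $x$ the letters output on the window $(a_x,a_{x+1})$. Attach to the first position also those output on $(\vdash,a_1)$. Output positions are now pairs $(x,c)$, with $c$ from a fixed finite set, and their slots are filled from positions $x$ and $x+1$.

The guards $y=x$ and $y=x+1$ are rigid, so the orbits of windows are definable. Using set quantifiers, so is the run. By (∗), we can define the existence, order and tags of output positions, as well as the input slot that fills each output slot.

Now translate by induction, as for any MSO transduction. A position variable becomes a position variable with a case distinction on $c$, and a set variable becomes a tuple of set variables.

Consider a guarded test at output positions $(x,c)$ and $(y,c')$. For fixed $c,c'$, the translation $\psi(x,y)$ of its guard, which includes the existence of both positions, is rigid. Distinguish finitely many definable cases according to where the two atoms come from. If they come from slot $i$ of $x+e$ and slot $j$ of $y+e'$, where $e,e'\in\{0,1\}$, then the guarded test is expressed by evaluating
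$$\psi(x'-e,\;y'-e')\wedge x'.i=y'.j$$
at $x'=x+e$ and $y'=y+e'$. The new guard is rigid, since a shifted partial bijection is a partial bijection.

### 6.2 From formulas to monoids

It is convenient to regard a guarded test as a connective that accepts any formula $\varphi(x,y)$. It says that $\varphi(x,y)$ holds, that no other pair satisfying $\varphi$ has the same first or the same second coordinate, and that $x.i=y.j$. For rigid $\varphi$, this is the original meaning.

We prove $4\Rightarrow3$ for all alphabets at once, by induction on the number of these connectives. If there are none, we apply Büchi's Theorem [6]: an MSO-definable language over a finite alphabet is recognised by a finite monoid.

Otherwise, take an innermost connective. It is equivalent to $\rho(x,y)\wedge x.i=y.j$, where $\rho$ is rigid and has no data tests. Call $y$ the *partner* of $x$ if $\rho(x,y)$ holds. Let $\tilde w$ be the word $w$ with an extra bit at each position $x$, which is set if $x$ has a partner $y$ with $x.i=y.j$. Replace the connective by "$\rho(x,y)$ and the bit at $x$ is set". The new sentence holds in $\tilde w$ exactly when the old one holds in $w$. By induction, its language is recognised by a morphism $h$ into an orbit-finite monoid. The following lemma therefore finishes the proof of Theorem 2.

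**Lemma 10.** *The value $h(\tilde w)$ is determined by a compositional function of $w$.*

*Proof.* Consider words in which positions may be marked by $x$ or $y$. By Büchi's Theorem, the truth of $\rho$ is determined by a morphism $\mu$ into a finite monoid, which sees only tags and marks.

A *port* of $w$ is a position of $w$, marked by one of the two variables, such that $\rho$ holds in some word $uwv$ with the other variable placed outside $w$. The *colour* of a marked position consists of the variable and the $\mu$-value of the marked word $w$. The colour determines whether the marked position is a port. Two ports of the same colour would be related to the same outside position in some context. By rigidity, distinct ports thus have distinct colours.

We record the following about $w$:

- (a) the value $\mu(w)$;
- (b) the colours of its ports, and the letter at each of them;
- (c) a table indexed by triples $(l,r,B)$, where $l,r$ are $\mu$-values of unmarked words and $B$ is a set of colours.

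To obtain the entry for $(l,r,B)$, place $w$ between words with values $l$ and $r$. Set the bit at a position if its partner lies in $w$ and the data test succeeds, or if the position, marked by $x$, is a port with colour in $B$. The entry is the $h$-value of $w$ with these bits.

The record depends equivariantly on $w$ and ranges over an orbit-finite set. Its entry for $(1,1,\emptyset)$ is $h(\tilde w)$.

For compositionality, let $w=w_1w_2$. Every port of $w$ is a port of $w_1$ or of $w_2$, and its colour in $w$ is obtained by multiplying by the $\mu$-value of the other factor. This determines (a) and (b). The entry of $w$ for $(l,r,B)$ is the product of the entry of $w_1$ for $(l,\mu(w_2)r,B_1)$ and the entry of $w_2$ for $(l\mu(w_1),r,B_2)$. Here $B_k$ consists of the colours of those $x$-marked ports of $w_k$ that

- remain ports of $w$, with colour in $B$; or
- have their partner in the other factor, in the context $l,r$, and pass the data test.

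A partner in the other factor is a port of that factor. So $B_1$ and $B_2$ are determined by $(l,r,B)$ and parts (a) and (b) of the two records. ∎
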